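\documentclass[aps,pre,amsmath,amssymb,10pt]{revtex4-1}
\DeclareMathOperator{\sinc}{sinc}
\begin{document}

\title{Transmission of synchronization pulses through chaotic map chains of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pulses of synchronization which are created by switching the first unit of a chain of chaotic maps shrink as they travel, so that the bit rate decreases with the length of the chain. We prove that shaping the modulation removes this limit. In the nonlinear chain of logistic maps with coupling $\varepsilon>1/2$, the difference between the last two units can be prescribed exactly, with an amplitude and at a rate which do not depend on the chain length. The maximal rate for small signals is $\pi^{-1}\arccos[(5-8\varepsilon)/(4-4\varepsilon)]$ symbols per time step. It always exceeds $1/3$, and it saturates at one for $\varepsilon\ge3/4$. The carrier may be chaotic if the feedback delay is one time step, and periodic for any delay. At strong coupling one symbol per time step is reached on hyperchaotic carriers for every delay.
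\end{abstract}
\maketitle

\section{Introduction}

Two chaotic units can be forced onto a common trajectory, and a message which is imposed on one of them can be read from the other \cite{PC,CO}. Over long distances the signal has to be passed on by a chain of relays. Such chains are convectively unstable: a deviation from the common trajectory dies out at each fixed unit, but it grows while it is carried downstream \cite{DK,AGS,Pik,RP}.

Schmitzer, Kinzel and Kanter \cite{SKK} examined what this means for communication. They switch a parameter of the first unit between two values, using $L$ time steps per bit, and read the bit from the synchronization of the last two units. The zeros of the convective Lyapunov exponent give the velocities $v_s<v_d$ of synchronization and desynchronization. A synchronized pulse therefore disappears after
\begin{equation}
n^*\approx L\,\frac{v_dv_s}{v_d-v_s}
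\label{old}
\end{equation}
units, and the bit rate of a chain of length $N$ falls off like $1/N$. They left the transmission of analog signals open, expecting that only frequencies well below this rate would pass. More recently the velocity of resynchronization and the growth of boundary perturbations were studied numerically for the same chain without delay \cite{Baia}. We know of no later work which overcomes Eq.~(\ref{old}).

This leads to the question of the present report: is the bound a property of the chain, or only of the rectangular modulation?

We keep the passive relays, the modulated parameter and the receiver of Ref.~\cite{SKK}, and we let the sender choose the carrier and the shape of the modulation. Then the bound disappears. It is replaced by a rate which is independent of $N$, applies to digital and analog messages, and is optimal for small signals. All results are proved for the nonlinear equations.

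Several ingredients are known. The gain of a single unit has been used to describe spatial instability \cite{RP,Kon}, and the linear response of two synchronized units has been analyzed as a filter \cite{CPF}. Steering a chaotic sender by small perturbations goes back to Ref.~\cite{HGO}, and computing an input from a preview of the desired output to Ref.~\cite{DCP}. Our pulses and the density argument come from sampling theory \cite{Nyq,Yen,Lan}, and the nonlinear construction is of Lyapunov--Perron type, as for nonresonant invariant manifolds \cite{Lla}. The difficulty here is that the spatial growth rates form a continuum without a gap, while all estimates must be uniform in $N$.

\section{System dynamics}

With $f(x)=4x(1-x)$ and a delay $\tau\ge1$ the chain obeys
\begin{align}
x^0_t&=\frac{r_t}{4}\left[(1-\varepsilon)f(x^0_{t-1})+\varepsilon f(x^0_{t-\tau})\right],\nonumber\\
x^n_t&=(1-\varepsilon)f(x^n_{t-1})+\varepsilon f(x^{n-1}_{t-\tau}),\qquad n=1,\dots,N.
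\label{chain}
\end{align}
The sender controls the parameter $r_t$ of the first unit, whose tuned value is $4$. The receiver measures $\delta_t=x^N_t-x^{N-1}_t$. We take $1/2<\varepsilon<1$, which for $\tau=1$ is the range of stable synchronization. Other delays on the links before the last one merely shift the time axes of the units \cite{SKK}.

Fix $0<\zeta\le1/4$. A \emph{carrier} is a sequence $X_t$, $t\in\mathbb Z$, with
\begin{equation}
X_{t+1}=f(X_t),\qquad X_{t+\tau-1}=X_t,\qquad \zeta\le X_t\le1-\zeta .
\label{carrier}
\end{equation}
Then $x^n_t=X_t$ solves Eq.~(\ref{chain}) with $r_t=4$. For $\tau>1$ these carriers are periodic, and the fixed point $3/4$ is always among them. For $\tau=1$ the second condition is empty. Since $f(x)\le4\min(x,1-x)$, the third one holds for every orbit which never stays below $1/2$ for $k$ consecutive steps, provided that $4^k\zeta<1/2$. Hence for $\tau=1$ the carriers form a chaotic set whose topological entropy tends to the full value $\ln2$ as $\zeta\to0$.

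The fluctuating slope can be removed from the linear terms. The function $h(x)=\sqrt{x(1-x)}$ satisfies
\begin{equation}
|f'(x)|\,h(x)=2\,h(f(x)).
\label{metric}
\end{equation}
Define $g_0=h(X_0)$ and $g_{t+1}=f'(X_t)g_t/2$ for all $t$. Then $|g_t|=h(X_t)$ lies between $h(\zeta)$ and $1/2$. By periodicity $g_{t+\tau-1}=\varsigma g_t$ with a constant sign $\varsigma=\pm1$. Inserting $x^n_t=X_t+g_tz^n_t$ into the equation of the relays gives, without approximation,
\begin{equation}
z^n_t=(1-\varepsilon)\left[2z^n_{t-1}+\nu_{t-1}(z^n_{t-1})^2\right]
+\varsigma\varepsilon\left[2z^{n-1}_{t-\tau}+\nu_{t-\tau}(z^{n-1}_{t-\tau})^2\right],
\label{z}
\end{equation}
where $\nu_t=-4g_t^2/g_{t+1}$ and $|\nu_t|\le1/h(\zeta)$.

A filter $\phi$ acts on time series by convolution, which we write as a product. Its symbol is $\phi(\omega)=\sum_t\phi_te^{-i\omega t}$, $|\omega|\le\pi$. Let $Q(z^n,z^{n-1})$ be the sum of the two quadratic terms in Eq.~(\ref{z}). Since $2(1-\varepsilon)<1$, for bounded sequences Eq.~(\ref{z}) is equivalent to
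\begin{equation}
z^n=Hz^{n-1}+R\,Q(z^n,z^{n-1}),\qquad
R(\omega)=\frac1{1-2(1-\varepsilon)e^{-i\omega}},\qquad
H(\omega)=2\varsigma\varepsilon\,e^{-i\omega\tau}R(\omega).
\label{HR}
\end{equation}
The gain per unit is
\begin{equation}
G(\omega)=|H(\omega)|=\frac{2\varepsilon}{\sqrt{1-4(1-\varepsilon)\cos\omega+4(1-\varepsilon)^2}} .
\end{equation}
It does not depend on $\tau$ and decreases strictly with $|\omega|$. For $\varepsilon>3/4$ all frequencies are amplified. For $\varepsilon\le3/4$ one has $G(\omega)>1$ precisely if $|\omega|<\pi D$, where
\begin{equation}
D(\varepsilon)=\frac1\pi\arccos\frac{5-8\varepsilon}{4-4\varepsilon}.
\label{D}
\end{equation}
This function increases from $D(1/2)=1/3$ through $D(5/8)=1/2$ to $D(3/4)=1$.

\section{Chaos Modulation}

The receiver reads $\delta_t$ on a periodic set $S$ of times, which consists of $p$ residue classes modulo $q$ and has density $d=p/q$. A message of amplitude $A$ is a real sequence $m_s$, $s\in S$, with $|m_s|\le A$. Constants such as $C$, $K$ and $A_0$ are positive. They may depend on $\varepsilon,\tau,\zeta,S$ and on the numbers $\rho,\beta$ chosen below, but never on $N$, the carrier or the message. The value of $C$ may change from line to line.

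\medskip\noindent\textbf{Result 1.} \emph{Let $G(\pi d)>1$, that is, $\varepsilon>3/4$ or $d<D(\varepsilon)$. Choose $\rho$ with $1/G(\pi d)<\rho<1$. There is $A_0$ such that for every $N\ge1$, every carrier and every message of amplitude $A\le A_0$, there are a modulation $r_t$ and a solution of Eq.~(\ref{chain}) in $(0,1)$, defined for all $t\in\mathbb Z$, with}
\begin{equation}
\delta_s=m_s\quad(s\in S),\qquad |x^n_t-X_t|\le CA\rho^{N-n},\qquad |r_t-4|\le CA\rho^N .
\label{main}
\end{equation}

For binary messages take $m_s=0$ for true and $m_s=A$ for false, with one reading every $L$ steps. The following bit lengths then suffice for chains of any length:
\begin{equation}
L=3\ \ \text{for }\varepsilon>\tfrac12,\qquad L=2\ \ \text{for }\varepsilon>\tfrac58,\qquad L=1\ \ \text{for }\varepsilon>\tfrac34 .
\end{equation}
One may also let $S$ consist of $\ell$ consecutive times out of every $3\ell$. This gives pulses of exact synchronization of any fixed duration $\ell$. Finally, the $m_s$ may be samples of an analog signal, so the usable bandwidth does not shrink with $N$.

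The second result shows that the scheme can be started at a finite time and run with a finite preview of the message.

\medskip\noindent\textbf{Result 2.} \emph{In the setting of Result 1 fix $0<\beta<1$, and reduce $A_0$ if necessary. Let $x^n_t=X_t$ for $t<0$ and $m_s=0$ for $s<W$. Suppose that at time $t$ the sender knows the carrier, its own past and the message up to time $t+W$. Let an arbitrary error of size at most $\sigma$ be added to every update of every unit. There are constants $C,K$, independent of $W$ and $\sigma$, and a modulation with $|r_t-4|\le C(A\rho^N+\sigma)$ such that}
\begin{equation}
|\delta_s-m_s|\le E:=CK^N\left(Ae^{-W^\beta}+\sigma\right)
\label{error}
\end{equation}
\emph{for all $s\in S$, provided that $E\le A$.}

\medskip
If $E<A/2$, a threshold at $A/2$ recovers an infinite stream of bits without any error. For this a latency $W=O(N^{1/\beta})$ and a noise level $\sigma\le cAK^{-N}$, with a small constant $c$, are enough. The latency is nearly optimal, because $\beta$ may be close to one and no signal reaches the receiver in fewer than $(N-1)\tau$ steps.

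The rate $D$ cannot be exceeded by small signals, even if only a single false bit has to be placed among true ones.

\medskip\noindent\textbf{Result 3.} \emph{Let $\varepsilon<3/4$ and $d>D(\varepsilon)$. There are constants $\kappa,C$ and $\theta<1$ with the following property. Consider any modulation and any solution of Eq.~(\ref{chain}), defined for all $t\in\mathbb Z$, with $|x^n_t-X_t|\le\eta$ for all $n,t$ and some carrier $X$. If $|\delta_s|\ge A$ at one time of $S$ and $|\delta_s|\le\kappa A$ at all other times of $S$, then}
\begin{equation}
A\le C\left(\eta^2+\theta^N\eta\right).
\label{converse}
\end{equation}

Thus below $D$ a message displaces the chain by $O(A)$, whatever its length. Above $D$ some unit of a long chain must be displaced by at least a constant times $\sqrt A$. This includes chains which start synchronized, since they can be continued to negative times by $X$.

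For strong coupling the periodicity in Eq.~(\ref{carrier}) can be dropped.

\medskip\noindent\textbf{Result 4.} \emph{There is $\varepsilon_1(\zeta)<1$, independent of $\tau$, such that for $\varepsilon\ge\varepsilon_1$ and every $\tau$ the tuned first unit has a family of trajectories on which all $\tau$ Lyapunov exponents are positive and whose topological entropy is at least $\ln2-o(1)$ as $\zeta\to0$. With these trajectories as carriers, Results 1 and 2 hold for $S=\mathbb Z$ and $\rho=2/3$, with $e^{-W^\beta}$ replaced by $(3/4)^{W/\tau}$.}

\section{Convective Perturbations}

In this section we prove Result 1. The idea is that a signal in the amplified band becomes smaller when it is traced back towards the sender. The nonlinearity, however, creates harmonics at all frequencies, and those outside the band would grow if they were traced back. We therefore cancel the amplified harmonics in advance, let the others run downstream, and correct for them at the reading times.

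\emph{Filters.} Put $\|\phi\|_\beta=\sum_t|\phi_t|e^{|t|^\beta}$. This norm is submultiplicative because $|t+s|^\beta\le|t|^\beta+|s|^\beta$. We call $\phi$ \emph{localized} if the norm is finite for all $0<\beta<1$. The filters $R$ and $H$ decay exponentially and $H^{-1}$ has two coefficients, so all three are localized.

Let $\phi$ and $U$ be localized, and suppose that $|U(\omega)|\le\lambda'<\lambda$ wherever $\phi(\omega)\ne0$. Then
\begin{equation}
\|U^k\phi\|_\beta\le C\lambda^k\qquad(k\ge0).
\label{lemma}
\end{equation}
To see this, take $\beta<\beta'<1$. By Fourier inversion $|(U^k\phi)_t|\le\|\phi\|_\beta\,\lambda'^k$. By submultiplicativity $|(U^k\phi)_t|\le\|\phi\|_{\beta'}\|U\|_{\beta'}^k\,e^{-|t|^{\beta'}}$. Take the geometric mean of these bounds with weights $1-\alpha$ and $\alpha$, where $\alpha>0$ is so small that $\lambda'^{1-\alpha}\|U\|_{\beta'}^\alpha\le\lambda$. This gives $|(U^k\phi)_t|\le C\lambda^ke^{-\alpha|t|^{\beta'}}$, and summation over $t$ yields Eq.~(\ref{lemma}).

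We also need Ingham's window \cite{Ing}. With $\sinc x=(\sin x)/x$ and a small $\mu>0$ let
\begin{equation}
\psi_t=\prod_{j\ge1}\sinc(\mu_jt),\qquad \mu_j\propto\frac1{j\ln^2(j+1)},\qquad\sum_j\mu_j=\mu .
\end{equation}
This is the characteristic function of a probability density on $[-\mu,\mu]$. Hence $\psi_0=1$, and multiplying a sequence by $\psi_t$ widens its frequency band by at most $\mu$ on each side. For large $|t|$ the number of factors with $\mu_j|t|\ge e$ is of order $|t|/\ln^2|t|$, and each of them is at most $1/e$ in modulus. The product of $\psi_t$ with any bounded sequence is therefore localized.

\emph{Pulses.} Let $s_1,\dots,s_p$ represent the classes of $S$. For $s\in S$ define a windowed version of Yen's interpolating function \cite{Yen},
\begin{equation}
\phi^{s}_t=\psi_{t-s}\,\sinc\frac{\pi(t-s)}q\prod_{i:\,s_i\not\equiv s}\frac{\sin[\pi(t-s_i)/q]}{\sin[\pi(s-s_i)/q]} .
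\end{equation}
It equals one at $t=s$ and vanishes on the rest of $S$. Its frequencies satisfy $|\omega|\le\pi d+\mu$. We choose $\mu$ so small that $G>1/\rho$ on this closed band. Since $\phi^{s+q}_{t+q}=\phi^s_t$, the operator $Pc=\sum_{s\in S}c_s\phi^s$ is a sum of $p$ localized filters, each acting on one residue class, and $(Pc)_s=c_s$ on $S$.

\emph{Splitting.} There is a localized filter $\chi$ with $G>\rho^{-1}$ on the support of $\chi(\omega)$ and $G<\rho^{-7/4}$ on the support of $1-\chi(\omega)$. Indeed, if $G(\omega_1)=\rho^{-3/2}$ for some $0<\omega_1<\pi$, take $\chi_t=\psi_t\sin(\omega_1t)/(\pi t)$ with small $\mu$. Its symbol is one for $|\omega|\le\omega_1-\mu$ and zero for $|\omega|\ge\omega_1+\mu$. If there is no such $\omega_1$, one of the choices $\chi(\omega)\equiv1$ and $\chi(\omega)\equiv0$ will do.

We measure time series in the supremum norm, or in the weighted norm $\sup_te^{-|t-u|^\beta}|z_t|$ centered at some time $u$. We write $|z|$ for either of them. In both cases $|\phi z|\le\|\phi\|_\beta|z|$. Hence Eq.~(\ref{lemma}) gives, uniformly in $u$,
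\begin{equation}
|H^{-k}Pc|\le C\rho^k|c|,\qquad|H^{-k}\chi z|\le C\rho^k|z|,\qquad|H^k(1-\chi)z|\le C\rho^{-7k/4}|z| .
\label{three}
\end{equation}

\emph{Nonlinear solution.} Label the units by their distance from the receiver, $y^k=z^{N-k}$. We solve Eq.~(\ref{HR}) for all $k\ge0$ at once, so that $N$ drops out. The problem is
\begin{equation}
y^k=Hy^{k+1}+F^k,\qquad (y^0-y^1)_s=m_s/g_s\quad(s\in S),
\label{problem}
\end{equation}
with $F^k=R\,Q(y^k,y^{k+1})$.

First regard $F$ as given, with $|F^j|\le M\rho^{2j}$, and set
\begin{align}
v^k&=\sum_{j\ge k}H^{j-k}(1-\chi)F^j-\sum_{0\le j<k}H^{j-k}\chi F^j,\nonumber\\
c_s&=m_s/g_s-(v^0-v^1)_s,\label{solution}\\
y^k&=v^k+\sum_{l\ge k}H^{-l}Pc.\nonumber
\end{align}
By Eq.~(\ref{three}),
\begin{equation}
|v^k|\le CM\Big(\rho^{2k}\sum_{i\ge0}\rho^{i/4}+\rho^k\sum_{j\ge0}\rho^j\Big)\le CM\rho^k .
\end{equation}
Both series converge because the forcing decays twice as fast as the signal. This takes the place of a spectral gap. With $\|y\|=\sup_k\rho^{-k}|y^k|$ it follows that
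\begin{equation}
\|y\|\le C(|m|+M).
\label{linear}
\end{equation}
The sums telescope to $v^k-Hv^{k+1}=(1-\chi)F^k+\chi F^k=F^k$. The last sum in Eq.~(\ref{solution}) solves the homogeneous equation and contributes $Pc$ to $y^0-y^1$. Thus $y$ solves Eq.~(\ref{problem}), and it depends linearly on $(m,F)$.

Now let $\mathcal T_m$ be the map which computes $F^k=R\,Q(y^k,y^{k+1})$ from a given $y$ and returns the solution (\ref{solution}). Consider the ball of all $y$ with $|y^k_t|\le b\rho^k$ for all $k,t$. Since $Q$ is quadratic with bounded coefficients, the forcings of two elements $y,\bar y$ of the ball satisfy $|F^k-\bar F^k|\le Cb\rho^{2k}\|y-\bar y\|$. By Eq.~(\ref{linear}) there is a constant $C_1$ such that, in all the norms above,
\begin{equation}
\|\mathcal T_my-\mathcal T_{\bar m}\bar y\|\le C_1\left(|m-\bar m|+b\,\|y-\bar y\|\right).
\label{contraction}
\end{equation}
Also $\mathcal T_00=0$. Take $b=2C_1A$ and $A_0\le1/(4C_1^2)$. In the supremum norm $\mathcal T_m$ then maps the ball into itself and contracts it by a factor $1/2$. Its fixed point $y[m]$ solves the nonlinear problem (\ref{problem}). For any two messages of amplitude $A$, Eq.~(\ref{contraction}) further gives
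\begin{equation}
\|y[m]-y[\bar m]\|\le2C_1|m-\bar m|,
\label{local}
\end{equation}
in the weighted norms as well.

For a given $N$ put $x^n_t=X_t+g_ty^{N-n}_t$. These values obey the equation of the relays and the first two relations of Eq.~(\ref{main}), and they lie in $(0,1)$ if $A_0$ is small. The first line of Eq.~(\ref{chain}) defines $r_t$. Both $x^0_t$ and the square bracket in that line equal $X_t+O(A\rho^N)$, and $X_t\ge\zeta$. Hence $|r_t-4|\le CA\rho^N$, which proves Result 1.

\section{Information Transfer}

\emph{Finite preview and noise.} Let $m^{(t)}$ be the message with all entries after time $t+W$ set to zero. At time $t\ge0$ the sender chooses $r_t$ so that its update, before the error is added, equals $X_t+g_ty^N_t[m^{(t)}]$. As above, $|r_t-4|\le C(A\rho^N+\sigma)$. Equation (\ref{local}), with the weight centered at $u=t$, gives
\begin{equation}
\left|y^k_t[m]-y^k_t[m^{(t)}]\right|\le2C_1Ae^{-W^\beta}\qquad\text{for all }k,t.
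\label{preview}
\end{equation}
Let $\Delta^n_t$ be the difference between the actual $z^n_t$ and the ideal value $y^{N-n}_t[m]$, and put $e_0=2C_1Ae^{-W^\beta}+\sigma/h(\zeta)$. By Eq.~(\ref{preview}), $|\Delta^0_t|\le e_0$ at all times. For $t<0$ we have $m^{(t)}=0$ and $y[0]=0$, so $|\Delta^n_t|\le e_0$ for all $n$ as well.

Choose $a$ with $2<a<1/(1-\varepsilon)$. For small $A_0$ the functions $2z+\nu_tz^2$ have Lipschitz constant at most $a$ on $|z|\le b+A$. As long as the previous differences are at most $A$, Eq.~(\ref{z}) therefore yields
\begin{equation}
|\Delta^n_t|\le(1-\varepsilon)a\,|\Delta^n_{t-1}|+\varepsilon a\,|\Delta^{n-1}_{t-\tau}|+e_0 .
\label{stab}
\end{equation}
Set $K=(1+\varepsilon a)/[1-(1-\varepsilon)a]>1$. If $K^Ne_0\le A$, induction over $t$ gives $|\Delta^n_t|\le K^ne_0$ for all $n\le N$ and all $t$. Since $|g_t|\le1/2$, the error of $\delta_t$ is at most $K^Ne_0$. This proves Result 2.

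\emph{Maximal rate.} Let $s_0\in S$ be the time with $|\delta_{s_0}|\ge A$. Consider the localized filter
\begin{equation}
\xi_t=(-1)^t\,\psi_t\prod_j\sin\frac{\pi(s_0-t-j)}q ,
\end{equation}
where $j$ runs over representatives of the $q-p$ classes which do not belong to $S$. Up to a sign there are at most $p$ such filters, so all constants are uniform in $s_0$. We have $\xi_0\ne0$, and $\xi_t=0$ unless $s_0-t\in S$. Therefore, if $\kappa$ is small enough,
\begin{equation}
\left|[\xi(z^N-z^{N-1})]_{s_0}\right|=\Big|\sum_t\xi_t\frac{\delta_{s_0-t}}{g_{s_0-t}}\Big|
\ge2|\xi_0|A-\frac{\kappa A}{h(\zeta)}\sum_t|\xi_t|\ge|\xi_0|A .
\label{lower}
\end{equation}
The product of sines contains only frequencies up to $\pi(1-d)$, and the factor $(-1)^t$ shifts them by $\pi$. Hence $\xi(\omega)=0$ for $|\omega|<\pi d-\mu$. Since $d>D$, we can choose $\mu$ and $\theta$ with $G(\pi d-\mu)<\theta<1$. Then Eq.~(\ref{lemma}) gives $\|H^j\xi\|_\beta\le C\theta^j$. Iterating Eq.~(\ref{HR}), we find
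\begin{equation}
z^n=H^nz^0+\sum_{j=0}^{n-1}H^jR\,Q(z^{n-j},z^{n-j-1}),
\end{equation}
where $z^0$ is bounded by $C\eta$ and each $Q$ by $C\eta^2$. Applying $\xi$ for $n=N$ and $n=N-1$ bounds the left side of Eq.~(\ref{lower}) by $C(\theta^N\eta+\eta^2)$. This proves Result 3.

The same filter shows that the exponent of the modulation depth in Result 1 is optimal in linear response. There $z^N-z^{N-1}=-H^{N-1}Rw$ with $w_t=(r_t-4)X_t/(4g_t)$. For any $d$ and any $\theta>G(\pi d)$, an isolated false bit thus needs $\sup_t|r_t-4|\ge A\theta^{-N}/C$.

\emph{Hyperchaotic carriers.} For strong coupling we invert the relays directly. Inverse branches have been used in a similar way for the symbolic dynamics of map lattices \cite{PCB}. We measure distances in the coordinate $\vartheta(x)=2\arcsin\sqrt x$, for which $d\vartheta=dx/h(x)$, and take the supremum over time. By Eq.~(\ref{metric}) each inverse branch of $f$ halves these distances.

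Let $Y_t\in[\zeta,1-\zeta]$ consist of $\tau$ interleaved orbits, $Y_{t+\tau}=f(Y_t)$. Let $\mathcal B$ be the closed ball around $Y$ with a radius $b(\zeta)$ so small that all entries stay in $[\zeta/2,1-\zeta/2]$. On $\mathcal B$ define
\begin{equation}
(\Phi x)_t=f_t^{-1}\Big(x_{t+\tau}+\frac{1-\varepsilon}\varepsilon\big[x_{t+\tau}-f(x_{t+\tau-1})\big]\Big),
\end{equation}
where $f_t^{-1}$ is the inverse branch whose range contains $Y_t$. The relation $x^{n-1}=\Phi x^n$ implies the equation of the relays.

As $\varepsilon\to1$, the argument of $f_t^{-1}$ tends to $x_{t+\tau}$ in $C^1$, as a function of two variables on $[\zeta/2,1-\zeta/2]^2$. This function involves neither $\tau$ nor $Y$. So there is $\varepsilon_1(\zeta)\in(3/4,1)$ such that, for $\varepsilon\ge\varepsilon_1$, the argument lies in $[\zeta/4,1-\zeta/4]$, has Lipschitz constant at most $4/3$, and is within distance $b/3$ of $x_{t+\tau}$. Consequently $\Phi$ contracts by $2/3$, moves $Y$ by at most $b/6$, and maps $\mathcal B$ into the ball of radius $5b/6$.

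The fixed point $X$ of $\Phi$ is a trajectory of the tuned first unit. It stays uniformly away from $1/2$, and $X_t$ lies on the same side of $1/2$ as $Y_t$. The $\tau$ orbits in $Y$ can be chosen independently, so these trajectories have at least the entropy of the $\tau=1$ carriers of Sec.~II. Linearizing $X=\Phi X$ shows that every perturbation $w_t$ of the first unit, measured in $\vartheta$, obeys
\begin{equation}
\max(|w_{t+\tau-1}|,|w_{t+\tau}|)\ge\tfrac32|w_t| .
\end{equation}
Hence all Lyapunov exponents are at least $\tau^{-1}\ln(3/2)$.

For small $A_0$, adding a message moves a sequence by at most $CA\le b/6$ and stretches distances by at most $9/8$. Thus $x\mapsto m+\Phi x$ maps $\mathcal B$ into itself and contracts by $3/4$. Let $x^N$ be its fixed point, which is within distance $CA$ of $X$, and put $x^{N-k}=\Phi^kx^N$. Then $\delta_t=m_t$ at all times, and $x^{N-k}$ is within $CA(2/3)^k$ of $X$. This gives Eq.~(\ref{main}) as before.

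Finally, $\Phi$ looks ahead by at most $\tau$ steps. Let two messages agree up to time $t+W$. By induction over $j$, their solutions $x^N$ differ by at most $CA(3/4)^j$ up to time $t+W-j\tau$. Applying $\Phi^k$ shows that their values $x^{N-k}_t$ differ by at most $CA(3/4)^{W/\tau}$ for every $k$. This replaces Eq.~(\ref{preview}). Equation (\ref{stab}) holds for the differences of the $x^n_t$ with $a=4$, and $4(1-\varepsilon)<1$. The proof of Result 2 therefore applies, and Result 4 follows.

\section{Conclusion}

The length of a chaotic relay chain does not limit the rate at which it transmits pulses of synchronization. The law $1/N$ of Ref.~\cite{SKK} belongs to rectangular modulation. With shaped modulation the convective instability amplifies the message, and the width of the amplified band, Eq.~(\ref{D}), is the maximal rate for small signals. For $\tau=1$, the case treated analytically in Ref.~\cite{SKK}, we have shown this on chaotic carriers in the whole range of synchronization.

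The scheme has its costs. The sender must vary $r_t$ on both sides of $4$ and keep the carrier away from the critical point. Moreover, the noise has to be exponentially small in $N$. This requirement is shared by the tuned state of the original scheme, in which even rounding errors are amplified until they destroy synchronization \cite{Baia}.

Two questions remain open. For $\tau>1$ and $\varepsilon<\varepsilon_1$ our proof covers only periodic carriers, and it would be interesting to extend it to the hyperchaotic attractor. Furthermore, $D$ bounds the density of readings which small signals can set independently, and it is not a Shannon capacity. Whether large excursions of the intermediate units allow one bit per time step for all $\varepsilon>1/2$ is not decided by Result 3.

\end{document}
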